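\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Exp}{Example}

\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\NN{{\mathcal N}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title{Ancient Mean Curvature Flows on every closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We show that every closed connected smooth manifold carries an embedded ancient solution of mean curvature flow, with bounded entropy, in some Euclidean space. In dimension $n\ge 3$ the solution is obtained by closing up the ends of a complete minimal submanifold with large shrinking spheres. Along the way we prove a converse to Anderson's compactification theorem: every closed manifold of dimension $n\ge3$, with finitely many points removed, is a complete embedded minimal submanifold of finite total curvature.

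\section{Introduction} \label{s:s0}

We ask which closed manifolds can evolve by mean curvature for all negative time. We prove that, if the codimension is not restricted, all of them can.

A mean curvature flow is a family of immersions $x_t:M^n\to\RR^N$, with images $M_t$, such that
\begin{equation} \label{mcf}
\partial_t x=\vec H .
\end{equation}
It is ancient if it exists for all $t<T$. Its density is measured by the entropy
\[
\lambda(M_t)=\sup_{x_0\in\RR^N,\ r>0}\,(4\pi r)^{-n/2}\int_{M_t}e^{-|x-x_0|^2/4r},
\]
which is nonincreasing in $t$ by Huisken's monotonicity formula \cite{H}. The blowups of a compact flow at a singularity are ancient solutions of bounded entropy, possibly in a weak sense.

Calle \cite{C} began the study of how complicated such solutions can be in high codimension, by bounding the dimension of the affine subspace they span in terms of their density. Colding and Minicozzi \cite{CM} proved that this dimension is at most $C_n\sup_t\lambda(M_t)$. These results control the ambient space, and leave open what the evolving manifold can be.

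Under curvature conditions the answer is very restrictive. Convex, or suitably pinched, compact ancient solutions are diffeomorphic to spheres; see \cite{HS}, \cite{LN}. On the other side, a minimal submanifold of a sphere gives an ancient solution that shrinks by scaling. This accounts for all closed surfaces, by Lawson \cite{La} in the orientable case and by Karpukhin, Kusner, McGrath and Stern \cite{KKMS} in the nonorientable case. Further ancient solutions flow out of unstable minimal submanifolds \cite{ChM}, \cite{MP}, and have the topology of the submanifold they come from. Examples of high codimension are constructed in \cite{SS}. We know of no earlier result that applies to an arbitrary manifold of dimension $n\ge3$.

Our main theorem says that there is no obstruction.

\begin{Thm} \label{thm1}
Let $M$ be a closed connected smooth manifold of dimension $n$. For some $N$ there is a solution $x_t:M\to\RR^N$, $t<0$, of $\eqr{mcf}$ such that every $x_t$ is an embedding and
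\[
\sup_{t<0}\lambda(M_t)<\infty .
\]
If the $x_t$ are only required to be immersions, $N$ can be chosen to depend only on $n$.
\end{Thm}

The manifold is prescribed up to diffeomorphism, and need not be orientable. In particular, every exotic sphere carries an ancient solution. For each $n\ge4$, every finitely presented group is the fundamental group of a compact $n$-dimensional ancient solution.

For $n\ge 3$ the proof gives more. For arbitrarily large integers $K$, the embedded solution can be chosen with $\sup_t\lambda(M_t)=K\lambda(S^n)$ and not contained in any affine subspace of dimension less than $(n+1)K-1$. So the bound of dimension by density has the correct, linear, order on every closed manifold of dimension $n\ge3$.

We also obtain a result on static solutions. Anderson \cite{A} showed that a complete minimal submanifold of $\RR^N$ with $\int|A|^n<\infty$ is diffeomorphic to a closed manifold with finitely many points removed; see \cite{DZ} for recent work on the finiteness of topological types. Theorem \ref{thm2} below shows that, for $n\ge3$, every closed manifold arises in this way.

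The solutions that we construct for $n\ge3$ are not self-similar. We do not decide whether every closed manifold is a self-shrinker, and we do not estimate the least possible entropy.

Several ideas in the proof have earlier sources. Gluing with many catenoidal necks is familiar from the work of Kapouleas \cite{K}, and the linear analysis on higher-dimensional catenoids from Fakhi and Pacard \cite{FP}. Our neck is a deformation of the catenoid in the direction of Lawlor's neck \cite{Ll}. The fact that many small obstacles act like a positive potential goes back to Rauch and Taylor \cite{RT}. Ancient solutions of other flows were obtained by gluing in \cite{BK} and \cite{DPS}.

Section \ref{s:s1} fixes notation and describes the two model solutions. Section \ref{s:s2} reduces Theorem \ref{thm1} to two other theorems and outlines their proofs. Section \ref{s:s3} contains the linear theory, and Section \ref{s:s4} completes the proofs.

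\section{Preliminaries} \label{s:s1}

Let $\Sigma^n\subset\RR^N$ be an immersed submanifold with second fundamental form $A$. We write $H=\vec H$, and $\nabla$ for the normal connection. The Jacobi operator on normal fields is
\[
Lu=\triangle u+\langle A_{ij},u\rangle A_{ij}.
\]
The Codazzi equation gives, for any map $U:\Sigma\to\RR^N$,
\begin{equation} \label{Lperp}
L(U^\perp)=(\triangle U)^\perp-2A\big(e_i,(\partial_iU)^T\big)-\nabla_{U^T}H .
\end{equation}
In particular, if $\Sigma$ is minimal and $b$ is a constant vector, $b^\perp$ is a Jacobi field.

For a normal vector $u$ define $S_u$ by $\langle S_ue_i,e_j\rangle=\langle A_{ij},u\rangle$. The graph of a small normal field $u$ has tangent vectors $(1-S_u)e_i+\nabla_iu$; let $g_u$ be its metric. Project its mean curvature vector, along its tangent space, to the normal space of $\Sigma$. The result is
\[
\HH(u)=g_u^{ij}\Big(A_{ij}-A(e_i,S_ue_j)+\nabla^2_{ij}u+\nabla_{(1-S_u)^{-1}\xi_{ij}}u\Big),
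\]
where $\xi_{ij}=\nabla_i(S_u)e_j+S_{\nabla_ju}e_i$. The graph is minimal exactly when $\HH(u)=0$. Expanding, $\HH(u)=H+Lu+Q(u)$ with
\begin{equation} \label{Q}
\begin{split}
|Q(u)|\le C_n\Big(&\big(|A||u|+|\nabla u|^2\big)\big(|\nabla^2u|+|A|^2|u|\big)\\
&+|A||\nabla u|^2+|\nabla A||u||\nabla u|\Big)
\end{split}
\end{equation}
when $|A||u|+|\nabla u|$ is small. The explicit formula gives the corresponding bounds for H\"older norms and for differences $Q(u)-Q(u')$.

Each submanifold below comes with a function $\rho\ge1$, and has bounded geometry at scale $\rho$. We write $|u|_k(x)$ for the scale-invariant $C^{k,1/2}$ norm of $u$ on the intrinsic ball about $x$ whose radius is a small fixed multiple of $\rho(x)$. Thus $|u|_2$ controls $|u|+\rho|\nabla u|+\rho^2|\nabla^2u|$. For time-dependent fields the same symbol denotes the parabolic norm on the backward cylinder of that radius. Estimates for scalar operators acting on $\RR^N$-valued functions are obtained by pairing with unit vectors, so their constants do not depend on $N$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

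From now on $n\ge3$, except in the proof of Theorem \ref{thm1}. A complete minimal submanifold $\Sigma$ has \emph{$K$ planar ends} if, outside a compact set, it consists of $K$ graphs over the complements of balls in affine $n$-planes $P_1,\ldots,P_K$, and the graph functions satisfy $|D^kY_i|=O(|x|^{2-n-k})$ for all $k$. We then take $\rho$ comparable to $1+|x|$. Since $|A|=O(\rho^{-n})$, the total curvature is finite. Adding a point to each end, with the chart given by inversion in $P_i$, produces a closed manifold $\overline\Sigma$. We call $\Sigma$ \emph{nondegenerate} if no nonzero Jacobi field tends to zero at infinity. By the maximum principle, this property is unchanged when $\RR^N$ is included in $\RR^{N+1}$.

We will use two standard facts. Let $0<\beta<n-2$.

\begin{enumerate}
\item[(F1)] For some $\rho_0$ and $c>0$, $(\triangle+|A|^2)\rho^{-\beta}\le-c\rho^{-\beta-2}$ where $\rho\ge\rho_0$. By Kato's inequality and the maximum principle, a Jacobi field on an end that tends to zero satisfies $|u|\le C\rho^{-\beta}\sup_{\rho=\rho_0}|u|$.
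\item[(F2)] $L$ is Fredholm of index zero from the fields with $|u|_2=O(\rho^{-\beta})$ to the fields with $|f|_0=O(\rho^{-\beta-2})$; see \cite{LM}. So it is an isomorphism if $\Sigma$ is nondegenerate.
\end{enumerate}

These are our two model solutions.

\begin{Exp} \label{ex1}
{\it Shrinking spheres}. Let $P\subset\RR^N$ be an affine $n$-plane, let $b$ be its point nearest to the origin, and let $R=\sqrt{-2nt}$. Then
\[
S_P(t)=\{(x,h)\in P\times\RR:\ |x|^2+h^2=R^2\}\subset\RR^{N+1}
\]
is a round $n$-sphere with center $b$ and radius $\sqrt{R^2-|b|^2}$, and it moves by mean curvature. Let $e_0$ be the last coordinate vector. As $t\to-\infty$, $S_P(t)-Re_0$ converges to $P$ on compact sets.
\end{Exp}

\begin{Exp} \label{ex2}
{\it Skew necks}. For small $\epsilon\ge0$ let $\rho(\sigma)\ge1$ be the nonconstant solution of
\[
\rho'^2=1-\rho^{2-2n}\cos^2\epsilon-\rho^{-2n}\sin^2\epsilon,\qquad\rho(0)=1,
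\]
with $\rho''(0)>0$. Define $z$ and $\vartheta$ by
\[
z'=\rho^{1-n}\cos\epsilon,\qquad\vartheta'=\rho^{-n-1}\sin\epsilon,\qquad z(-\infty)=\vartheta(-\infty)=0.
\]
Let $\NN_\epsilon\subset\CC^n\times\RR$ be the image of
\[
(\sigma,\omega)\in\RR\times S^{n-1}\longmapsto(\rho e^{i\vartheta}\omega,z).
\]
The induced metric is $d\sigma^2+\rho^2g_{S^{n-1}}$, and the differential equations say that the coordinates are harmonic. So $\NN_\epsilon$ is minimal. It is embedded because $z'>0$. It has two planar ends: the lower one is asymptotic to $\RR^n\times\{0\}$, and the upper one to $e^{i\alpha}\RR^n\times\{z_+\}$, where $\alpha=\vartheta(+\infty)$ and $z_+=z(+\infty)$. For $\epsilon=0$ it is the catenoid. For small $\epsilon>0$, $\alpha$ is small and positive.
\end{Exp}

The catenoid is degenerate, because it can slide horizontally without moving its asymptotic planes. Tilting the upper plane will remove this degeneracy.

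\section{Structure of the proof} \label{s:s2}

Theorem \ref{thm1} follows from an elliptic theorem and a parabolic theorem.

\begin{Thm} \label{thm2}
Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. For arbitrarily large $K$ there is a nondegenerate, properly embedded minimal submanifold $\Sigma$ of some $\RR^N$, with $K$ planar ends, such that $\overline\Sigma$ is diffeomorphic to $M$. Its asymptotic planes are at positive distance from one another, and their affine hull has dimension at least $(n+1)K-1$.

There is also a nondegenerate minimal immersion with planar ends and $\overline\Sigma\cong M$ for which $N$ depends only on $n$.
\end{Thm}

\begin{Thm} \label{thm3}
Let $\Sigma^n\subset\RR^N$, $n\ge3$, be a nondegenerate immersed minimal submanifold with $K$ planar ends. There is a mean curvature flow $M_t$, $t\le T$, of $\overline\Sigma$ in $\RR^{N+1}$ with the following behavior as $t\to-\infty$, where $R=\sqrt{-2nt}$:
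\begin{enumerate}
\item $M_t-Re_0$ converges to $\Sigma$ on compact subsets of $\Sigma$;
\item $R^{-1}M_t$ converges as a varifold to a sum of $K$ round unit $n$-spheres centered at the origin.
\end{enumerate}
Moreover $\sup_t\lambda(M_t)=K\lambda(S^n)$. If $\Sigma$ is embedded and its asymptotic planes are at positive distance from one another, then each $M_t$ is embedded.
\end{Thm}

To prove Theorem \ref{thm2}, we embed $M$ in Euclidean space and dilate it until it is almost flat. We then attach the lower end of a skew neck at each point of a net. Topologically this only punctures $M$. The upper ends are held at fixed planes, and each neck resists a displacement of $M$ with a force proportional to its capacity. Together the necks therefore act like a positive potential, and the Jacobi operator has an inverse whose norm does not depend on the dilation. Each neck also pulls on $M$. We make nearby necks pull in mutually orthogonal new directions, so that the combined effect is small.

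To prove Theorem \ref{thm3}, we replace each asymptotic plane $P_i$ by the sphere $S_{P_i}(t)$. Topologically this fills in the punctures. The centers of these spheres do not move, so the offsets between the planes are constant in time, and $\Sigma$ can persist at a fixed scale near $Re_0$. The spheres are too large to adjust to forces coming from $\Sigma$, and this is why nondegeneracy is needed.

\section{General constructions} \label{s:s3}

We begin with the neck.

\begin{Lem} \label{lemma1}
For all sufficiently small $\epsilon>0$, $\NN_\epsilon$ is nondegenerate.
\end{Lem}

\begin{proof}
The normal bundle of the catenoid $\NN_0\subset\CC^n\times\RR$ is the sum of the constant bundle $i\RR^n$, on which $L=\triangle$, and the usual normal line. The Jacobi fields in the normal line that tend to zero are the fields $y^\perp$, $y\in\RR^n$; see \cite{FP}. Indeed, decompose into spherical harmonics. In degree zero the solutions come from vertical translation and dilation, and no combination decays at both ends. In degree one the decaying solution comes from horizontal translation. Its radial part is positive, and comparison with it excludes the higher degrees.

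For Jacobi fields $u,v$ on $\NN_\epsilon$, the integral
\[
W(u,v)=\int_{\{\sigma=\mathrm{const}\}}\langle\nabla_\sigma u,v\rangle-\langle u,\nabla_\sigma v\rangle
\]
does not depend on $\sigma$. Suppose that $\epsilon>0$ and that $u\ne0$ is a Jacobi field tending to zero. If $y'$ is parallel to one of the asymptotic planes, then $|y'^\perp|_1=O(\rho^{1-n})$ on that end, and so $W(u,y'^\perp)=0$. Since $\RR^n+e^{i\alpha}\RR^n=\CC^n$, this holds for all $y'\in\CC^n$. Evaluating on the lower end also gives $W(y^\perp,y'^\perp)=0$ for $y\in\RR^n$ and $y'\in\CC^n$.

Choose $y\in\RR^n$ so that $v=u-y^\perp$ is $L^2$-orthogonal, on $\{|\sigma|\le1\}$, to the normal parts of all vectors in $\RR^n$. Then
\begin{equation} \label{wr}
W(v,y'^\perp)=0\qquad\text{for all }y'\in\CC^n .
\end{equation}
The field $v$ tends to $0$ on the lower end, and to a vector $v_+\in ie^{i\alpha}\RR^n$ on the upper end. It is not zero, because $y^\perp$ decays at both ends only if $y=0$. Normalize so that $\sup|v|=1$. By (F1), $v$ approaches its limits at the rate $\rho^{-1/2}$, uniformly in $\epsilon$.

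If such fields exist for a sequence $\epsilon\to0$, a subsequence therefore converges to a nonzero Jacobi field $v^0$ on $\NN_0$, with limits $0$ and $v^0_+\in i\RR^n$. The component of $v^0$ in the normal line decays, and so vanishes by the orthogonality condition. The other component is harmonic. Hence $v^0=(z/z_+)v^0_+$ with $v_+^0\neq0$. Then $W(v^0,v^0_+)\ne0$, which contradicts \eqr{wr}.
\end{proof}

Fix such an $\epsilon$, depending only on $n$, and write $\NN=\NN_\epsilon$. From here through Lemma \ref{lemma4}, constants $C$ and the implied constants in $O(\cdot)$ depend only on $n$. Write $\CC^n\times\RR=\RR^n\oplus E$, with $E=i\RR^n\times\RR$. The lower end of $\NN$ is the graph of a function $Y$ with values in $E$, over $\{r=|x|\ge r_0\}\subset\RR^n$. On it $z/z_+=c_0r^{2-n}+O(r^{1-n})$, with $c_0>0$.

\begin{Lem} \label{lemma2}
Regard $\NN$ as a submanifold of $\RR^N\supset\RR^n\oplus E$. Let $b\in\RR^N$, and let $f$ be a normal field with $|f|_0\le F\rho^{-n-1/2}$. Put $m=|b|+F$. There is a normal field $v$, linear in $(b,f)$, with
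\[
Lv=f,\qquad|v|\le Cm,\qquad|\nabla v|_1\le Cm\rho^{1-n},
\]
and with $|v|_2\le Cm\rho^{2-n}$ on the upper half $\{\sigma\ge0\}$. On the lower end,
\[
v=\big(b+q\,r^{2-n}+\hat v\big)^\perp,\qquad|\hat v|_2\le Cm\,r^{3/2-n},\qquad q=-c_0b+Jb+q(f).
\]
Here $|q(f)|\le CF$, and $J$ is a linear map \emph{with values in $E$} and norm at most $C$.
\end{Lem}

\begin{proof}
Take first $b=0$. By Lemma \ref{lemma1} and (F2) there is a unique decaying solution. In the directions orthogonal to $\RR^n\oplus E$ this only uses the scalar Laplacian, so the bounds are independent of $N$. On an end write $v=U^\perp$, with $U$ orthogonal to the asymptotic plane. By \eqr{Lperp}, the flat Laplacian of $U$ is $O(Fr^{-n-1/2})$. Expanding the Newtonian potential gives $U=q\,r^{2-n}+O(Fr^{3/2-n})$, and Schauder estimates give the derivative bounds.

Now take $f=0$; there are three cases. If $b\perp\RR^n\oplus E$, take $v=(1-z/z_+)b$, so that $q=-c_0b$. If $b\in\RR^n$, take $v=0$ and $q=-c_0b$. This is allowed because $b^\perp=O(r^{1-n})$ can be absorbed in $\hat v$. If $b\in E$, cut off $b^\perp$ to the lower end and correct the compactly supported error by the case $b=0$. Everything then takes place in $\RR^n\oplus E$, so $q\in E$, and we put $Jb=q+c_0b$.
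\end{proof}

Next we describe the base to which the necks are attached. There are three large parameters $D$, $s$ and $\Lambda$, chosen in this order.

Embed $M$ in $\RR^{2n}$ and choose a maximal $10s$-separated set $p_1,\ldots,p_K$ in $\Lambda M$. Near each $p_j$, interpolate between $\Lambda M$ and its tangent plane. This gives an embedded submanifold $B\cong M$ that is flat on the balls $\{r_j\le3s\}$, where $r_j$ is the distance to $p_j$. For fixed $s$, as $\Lambda\to\infty$, the second fundamental form of $B$ and its derivatives tend to zero, its normal injectivity radius tends to infinity, and $K\to\infty$. We always take $\Lambda$ so large that errors due to the curvature of $B$ are smaller than the other errors being estimated. In particular, the heat kernel of $B$ satisfies two-sided Gaussian bounds up to time $D^2s^2$, with constants depending only on $n$.

Give each $j$ a color $a(j)\in\{1,\ldots,k\}$, so that points of the same color are at distance at least $Ds$. We will use two colorings: the one in which all colors are different, and a greedy coloring, for which $k\le CD^n$. Put
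\[
\RR^N=\RR^{2n}\oplus E_1\oplus\cdots\oplus E_k,
\]
where the $E_a$ are mutually orthogonal copies of $E$. Define
\[
\varphi_j=(n-2)\int_{r_j}^\infty\chi(r/s)\,r^{1-n}\,dr,\qquad\psi_j=\triangle\varphi_j\ \text{ on }B\setminus\{p_j\},\qquad V=c_0\sum_j\psi_j .
\]
Then $\varphi_j=r_j^{2-n}-\kappa s^{2-n}$ for $r_j\le s$, where $\kappa$ is a constant, and $\varphi_j=0$ for $r_j\ge2s$. The function $\psi_j$ is supported in $\{s\le r_j\le2s\}$, satisfies $0\le\psi_j\le Cs^{-n}$, and has integral $(n-2)|S^{n-1}|$. Finally, set
\[
\eta=D^{-n/2}+Ds^{-1/2}.
\]

\begin{Lem} \label{lemma3}
Let $F:B\to\RR^N$ satisfy $|F|\le s^{-n}$, and let $u=(\triangle-V)^{-1}F$. Then
\[
|u|\le C,\qquad|\nabla u|\le Cs^{-n/2}.
\]
If moreover $F=\sum_jF_j$, where $F_j$ is supported in $\{r_j\le2s\}$ and takes values in $E_{a(j)}$, then $|u|\le C\eta$.
\end{Lem}

\begin{proof}
Every point is within $11s$ of some $p_j$. The Gaussian lower bound therefore gives $e^{t\triangle}V\ge cs^{-n}$ for $s^2/2\le t\le s^2$. Since $s^2V\le C$, Duhamel's formula gives
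\[
1-e^{s^2(\triangle-V)}1=\int_0^{s^2}e^{t(\triangle-V)}V\,dt\ge cs^{2-n}.
\]
By the semigroup property,
\begin{equation} \label{semi}
\int_0^\infty\big\|e^{t(\triangle-V)}\big\|_{L^\infty\to L^\infty}\,dt\le Cs^n .
\end{equation}
This bounds $|u|$. It follows that $|\triangle u|\le Cs^{-n}$, and the interior gradient estimate on balls of radius $s^{n/2}$ bounds $|\nabla u|$.

For the last statement, let $F^a$ and $u^a$ be the components of $F$ and $u$ in $E_a$. The support of $F^a$ lies in balls of radius $2s$ about a $Ds$-separated set. So the Gaussian upper bound gives $e^{D^2s^2\triangle}|F^a|\le C(Ds)^{-n}$. Split the time integral defining $u^a$ at $t=D^2s^2$ and use \eqr{semi}:
\[
|u^a|\le C\big(D^2s^{2-n}+D^{-n}\big)\le C\eta^2 .
\]
The supports of the $F^a$ are disjoint, so $\sum_a|u^a|\le(V-\triangle)^{-1}|F|\le C$. Therefore $|u|^2=\sum_a|u^a|^2\le C\eta^2$.
\end{proof}

Let $\NN_j$ be a copy of $\NN$ in $(p_j+T_{p_j}B)\oplus E_{a(j)}$, with lower plane $p_j+T_{p_j}B$ and with the origin placed at $p_j$. We define $\Sigma_0$ by replacing each ball $\{r_j\le2s\}$ of $B$ with $\NN_j$, after changing the graph function $Y$ of the lower end to $\chi(r_j/s)Y$. Extend $\rho$ from the necks to $\Sigma_0$ so that it is comparable to $s$ on the rest of $B$. Then $|\nabla^lA|\le C_l\,\rho^{-n-l}$ for $l\le 3$. Let $\Sigma_0^+$ be the union of the upper halves of the necks, and set
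\[
w=\rho^{-n-1/2}\ \text{ on }\Sigma_0^+,\qquad w=\rho^{-n-1/2}+s^{-n}\ \text{ elsewhere}.
\]
Define Banach spaces of normal fields by the norms
\begin{gather*}
\|f\|_\YY=\sup w^{-1}|f|_0,\\
\|u\|_\XX=\sup|u|+\sup\rho^{(n-1)/2}|\nabla u|_1+\sup_{\Sigma_0^+}\rho^{n-2}|u|_2 .
\end{gather*}

\begin{Lem} \label{lemma4}
If $D$, $s$ and $\Lambda$ are large, the Jacobi operator of $\Sigma_0$ has a right inverse $G:\YY\to\XX$ with $\|G\|\le C$. The mean curvature $H$ of $\Sigma_0$ satisfies $\|GH\|_\XX\le C\eta$.
\end{Lem}

\begin{proof}
We first build an approximate inverse $G_0$. Let $\|f\|_\YY\le1$, and let $\rho_*=s^{2n/(2n+1)}$ be the radius at which the two terms of $w$ are equal. Let $f_j$ be the restriction of $f$ to the $j$-th neck, multiplied on the lower end by $\chi(r_j/\rho_*)$, and put $f_0=f-\sum_{j\ge1}f_j$. Then $|f_j|_0\le C\rho^{-n-1/2}$ on $\NN_j$, and $|f_0|_0\le Cs^{-n}$. We regard $f_0$ as an $\RR^N$-valued function on $B$.

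Let $J_j$ and $q(f_j)$ be given by Lemma \ref{lemma2} on $\NN_j$. We solve
\begin{equation} \label{base}
(\triangle-V)u_0=f_0-\sum_jq(f_j)\,\psi_j-\sum_jJ_j\big(u_0(p_j)\big)\psi_j
\end{equation}
for $u_0:B\to\RR^N$. Since $J_j$ takes values in $E_{a(j)}$, Lemma \ref{lemma3} shows that the last sum, followed by $(\triangle-V)^{-1}$, is an operator on $L^\infty$ of norm at most $C\eta$. So \eqr{base} has a unique solution. By Lemma \ref{lemma3} and Schauder estimates,
\[
|u_0|\le C,\qquad|\nabla u_0|_1\le Cs^{-n/2}.
\]

Let $v_j,q_j,\hat v_j$ be given by Lemma \ref{lemma2} for the data $b_j=u_0(p_j)$ and $f_j$. Where all $r_j\ge2r_0$, define $G_0f=U^\perp$, with
\[
U=u_0+\sum_j\big(q_j\varphi_j+\chi(r_j/s)\hat v_j\big).
\]
For $2r_0\le r_j\le s$ this equals $v_j+\delta_j^\perp$, where
\[
\delta_j=u_0-b_j-\kappa s^{2-n}q_j .
\]
We extend it over the rest of the neck by
\[
G_0f=v_j+\big(1-\chi(r_j/r_0)\big)\delta_j^\perp ,
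\]
where the second term is zero off the lower end. The bounds above give $\|G_0f\|_\XX\le C$.

We now estimate $LG_0f-f$; all bounds hold in the norm $|\cdot|_0$. Over $B$, the metric of $\Sigma_0$ differs from that of $B$ by $O(\rho^{2-2n})$. So \eqr{Lperp} lets us replace $L(U^\perp)$ by $(\triangle_BU)^\perp$, with error
\[
O\big(\rho^{-n}|\nabla U|_1+|\nabla H|_0\,|U|_0\big).
\]

\emph{The neck and the region $r_j\le s$.} Here $H=0$, $Lv_j=f_j$ and $\triangle_B\delta_j=f_0$. Replacing $L$ by $\triangle_B$ on $\delta_j$ costs $O(\rho^{-n}s^{-n/2})=O(s^{-1}w)$. The cutoff at $r_0$ costs $O(s^{-n/2}+s^{2-n})$, in a region where $w$ is bounded below.

\emph{The region $s\le r_j\le2s$.} Here $|\nabla U|_1\le Cs^{-n/2}$ and $|\nabla H|_0\le Cs^{-n-1}$. By \eqr{base} and the formula for $q_j$,
\[
\triangle_BU=f_0+c_0\psi_j\,(u_0-b_j)+\triangle_B\big(\chi(r_j/s)\hat v_j\big).
\]
The last two terms are $O(s^{-n}s^{1-n/2})$ and $O(s^{-n-1/2})$, while $w\ge s^{-n}$.

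\emph{The rest of $B$.} Here $U=u_0$ and $\triangle_BU=f_0$, so the error tends to zero as $\Lambda\to\infty$.

Altogether $\|LG_0-1\|\le Cs^{-1/2}$ on $\YY$, and we take $G=G_0(LG_0)^{-1}$.

It remains to estimate $GH$. We have $\|H\|_\YY\le C$, and $H=0$ on the parts of the necks that were not modified. So for $f=H$ we have $f_j=0$ for $j\ge1$. As a function on $B$,
\[
H=\sum_jF_j+O(s^{-n-1}),
\]
where $F_j$ is the restriction of $\triangle_B(\chi(r_j/s)Y)$ to $\{s\le r_j\le2s\}$. This has size $O(s^{-n})$ and takes values in $E_{a(j)}$. Lemma \ref{lemma3} gives $|u_0|\le C\eta$, and hence $|b_j|+|q_j|\le C\eta$. Also $\rho^{(n-1)/2}|\nabla u_0|_1\le Cs^{-1/2}$. Thus $\|G_0H\|_\XX\le C\eta$. Since $\|G-G_0\|\le Cs^{-1/2}$, the same bound holds for $GH$.
\end{proof}

We turn to the parabolic problem. For the rest of this section $\Sigma$ is as in Theorem \ref{thm3}, regarded as a submanifold of $\RR^{N+1}$, and constants may depend on $\Sigma$.

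\begin{Lem} \label{lemma5}
For each compactly supported normal field $f$ on $\Sigma\times\RR$ there is a solution of $(\partial_t-L)v=f$ on $\Sigma\times\RR$, linear in $f$, with
\begin{equation} \label{apriori}
\sup\rho^{1/2}|v|_2\le C\sup\rho^{5/2}|f|_0 .
\end{equation}
The constant does not depend on the support of $f$.
\end{Lem}

\begin{proof}
The operator $L$ is self-adjoint on $L^2$ and bounded above. Let $\Pi_+$ and $\Pi_-$ be its spectral projections for $(0,\infty)$ and $(-\infty,0]$, and put
\[
v(t)=\int_{-\infty}^te^{(t-t')L}\Pi_-f(t')\,dt'-\int_t^\infty e^{(t-t')L}\Pi_+f(t')\,dt' .
\]
This is a solution, and it is bounded in $L^2$ uniformly in $t$. By interior estimates at scale $\rho$, it is $O(\rho^{-n/2})$ uniformly in $t$. So it suffices to prove \eqr{apriori} for all solutions with $\sup\rho^{1/2}|v|<\infty$.

First, such a solution with $f=0$ vanishes. Interior estimates give $\partial_t^lv=O(\rho^{-1/2-2l})$. For large $l$, $\partial_t^lv$ is therefore a solution that is bounded in $L^2$ for all $t\in\RR$. By the spectral theorem it lies in the kernel of $L$, so it vanishes by nondegeneracy. Then $v$ is a bounded polynomial in $t$. So it is a decaying Jacobi field, and $v=0$.

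Next, by (F1), we can compare $|v|$ with $C'\rho^{-1/2}+\delta\rho^{-1/4}$ on the annuli $\{\rho_0\le\rho\le\rho_1\}$, with $\rho_1$ large. The maximum principle holds for bounded ancient subsolutions there, since the annuli are bounded and carry a positive strict supersolution. Letting $\rho_1\to\infty$ and then $\delta\to0$,
\[
\sup\rho^{1/2}|v|\le C\Big(\sup\rho^{5/2}|f|+\sup_{\rho\le\rho_0}|v|\Big).
\]
If \eqr{apriori} fails, Schauder estimates give solutions with $\sup\rho^{1/2}|v_l|=1$ and $\sup\rho^{5/2}|f_l|_0\to0$. By the last inequality, after a translation in time, $|v_l|\ge c>0$ at some point of $\{\rho\le\rho_0\}\times\{0\}$. A subsequence converges to a nonzero solution with $f=0$, which is a contradiction.
\end{proof}

On a moving submanifold we write $\PP=\nabla_t-L$, where $\nabla_t$ is the normal part of the derivative along normal trajectories.

\begin{Lem} \label{lemma6}
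Let $S(t)$, $t\le T$, be a round shrinking $n$-sphere of radius $R$ in $\RR^{N+1}$. Let $d$ be the distance to a pole that moves along a normal trajectory. Let $1\le R_0\le R(T)$, and let $f$ be a normal field with $|f|\le R^{-1/4}(d+R_0)^{-9/4}$. There is a solution of $\PP v=f$, linear in $f$, with
\[
|v|\le CR^{-1/4}(d+R_0)^{-1/4},
\]
where $C$ is independent of $R_0$ and $T$.
\end{Lem}

\begin{proof}
Put $\tau=-\frac1n\log R$, $v=R^{-1/2}\tilde v$ and $f=R^{-5/2}\tilde f$. On the unit sphere the equation becomes
\[
\partial_\tau\tilde v=\triangle\tilde v\pm\tfrac n2\tilde v+\tilde f,\qquad|\tilde f|\le(\theta+R_0/R)^{-9/4},
\]
where $\theta=d/R$. The sign is $+$ for the radial component and $-$ for the others. The eigenvalues of $\triangle$ are $0,-n,\ldots$. So the mean of the radial component has eigenvalue $n/2$, and all other modes have eigenvalues at most $-n/2$. We integrate that one mode backwards from the final time, and the others forwards from $-\infty$.

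Since $9/4<n$, $\tilde f$ is bounded in $L^1$. Hence the backward integral, and the part of the forward integral with time lag at least $1$, are bounded. For time lags at most $1$, $R_0/R$ changes by a bounded factor, and the time integral of the heat kernel is at most $C\,\mathrm{dist}^{2-n}$. The convolution of this with $(\theta+R_0/R)^{-9/4}$ is at most $C(\theta+R_0/R)^{-1/4}$.
\end{proof}

We now define the approximate flow. Let $R=\sqrt{-2nt}$, and let $\Sigma^R$ be obtained from $\Sigma$ by multiplying the graph function of each end by $\chi(10|x|/R)$. For very negative $t$, put
\[
\begin{split}
\widehat M_t={}&\Big\{\big(x,\sqrt{R^2-|x|^2}\big):x\in\Sigma^R,\ |x|\le R\Big\}\\
&\cup\ \bigcup_i\Big\{\big(x,-\sqrt{R^2-|x|^2}\big):x\in P_i,\ |x|\le R\Big\}.
\end{split}
\]
This is a smooth immersion of $\overline\Sigma$. Let $\rho$ be $1$ plus the distance to $Re_0$, so that $\rho\le CR$. The family has bounded geometry, in space and time, at scale $\rho$. Where $\rho$ is large, $\widehat M_t$ has $K$ pieces. The $i$-th piece is a graph over $S_{P_i}(t)$ of a field of size $O(\rho^{2-n})$, with the corresponding scale-invariant derivative bounds, and it coincides with $S_{P_i}(t)$ for $\rho\ge R/2$. For normal fields on $\widehat M_t$, $t\le T$, define
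\[
\|u\|_{*}=\sup R^{1/4}\rho^{1/4}|u|_2,\qquad\|f\|_{**}=\sup R^{1/4}\rho^{9/4}|f|_0 .
\]

\begin{Lem} \label{lemma7}
For all sufficiently negative $T$, the operator $\PP$ of $\widehat M_t$ has a right inverse that is bounded from $\|\cdot\|_{**}$ to $\|\cdot\|_*$, uniformly in $T$.
\end{Lem}

\begin{proof}
We choose large constants $R_0\ll R_1$, and then $T$. Let $\|f\|_{**}\le1$. Write $f=f_0+\sum_{i=1}^Kf_i$, where $f_0=\chi(\rho/R_0)f$ and $f_i$ is supported in the $i$-th piece.

Transfer $f_i$ to $S_{P_i}(t)$ by the graph map and normal projection, and let $v_i$ be the solution given by Lemma \ref{lemma6}. The radius of this sphere is comparable to $R$. Transfer $v_i$ back, and set
\[
u_i=\big(1-\chi(\rho/\sqrt{R_0})\big)v_i .
\]
Schauder estimates give $|v_i|_2\le CR^{-1/4}(\rho+R_0)^{-1/4}$ on the support of $u_i$. The cutoff therefore contributes at most $CR_0^{-1/8}$ to $\|\PP u_i-f_i\|_{**}$. On the support of $u_i$, the rescaled coefficients of the two operators differ by $O(\rho^{1-n})$, which contributes at most $CR_0^{-1}$.

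For $f_0$, identify $\widehat M_t\cap\{\rho\le3R_1\}$ with a part of $\Sigma$ by the projection $(x,h)\mapsto x$. On this set the coefficients of $\PP$ converge to those of $\partial_t-L_\Sigma$ as $t\to-\infty$. Extend $f_0$ past time $T$ by reflection and a cutoff. Choose functions $\zeta_l(t)$ with $\sum_l\zeta_l^2=1$, supported in intervals of length $R_1^3$ with bounded overlap, and with $|\zeta_l^{(m)}|\le C_mR_1^{-3m}$. Let $v^l$ be the solution given by Lemma \ref{lemma5} for the source $\zeta_lf_0$, and set
\[
u_0=\chi(\rho/R_1)\sum_l\zeta_lv^l .
\]
For $|T|\gg R_1^3$, the function $R$ is almost constant on the support of each $\zeta_l$. There
\[
|v^l|_2\le CR_0^{1/4}R^{-1/4}\rho^{-1/2}.
\]
The spatial cutoff contributes at most $CR_0^{1/4}R_1^{-1/4}$ to $\|\PP u_0-f_0\|_{**}$, and the terms $\zeta_l'v^l$ contribute at most $CR_0^{1/4}R_1^{-5/4}$. The contribution of the difference between the two operators tends to zero as $T\to-\infty$.

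So the linear map $f\mapsto u_0+\sum_iu_i$ has norm at most $CR_0^{1/4}$, and it inverts $\PP$ up to an error of norm at most $1/2$. A Neumann series completes the proof.
\end{proof}

\section{Proofs of the theorems} \label{s:s4}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Existence.} If $\|u\|_\XX$ is small, each term in \eqr{Q} is $O(\rho^{-n-1})\|u\|_\XX^2$. The slowest term is $|\nabla u|^2|\nabla^2u|=O(\rho^{-(3n-1)/2})$, and $(3n-1)/2\ge n+1$. Hence
\[
\|Q(u)-Q(u')\|_\YY\le C\big(\|u\|_\XX+\|u'\|_\XX\big)\|u-u'\|_\XX ,
\]
where $C$ depends only on $n$. Choose $D$, and then $s$, depending only on $n$, so that $\eta$ is small. Let $\Lambda$ be large. By Lemma \ref{lemma4}, the map $u\mapsto-GH-GQ(u)$ is a contraction of a ball of radius $C\eta$ in $\XX$. Its fixed point satisfies $\HH(u)=0$, so the graph $\Sigma$ of $u$ is minimal, and is smooth by elliptic regularity.

Since $|u|_2=O(\rho^{2-n})$ on $\Sigma_0^+$, $\Sigma$ has $K$ planar ends. They are asymptotic to the upper planes $P_j$ of the necks. Each neck joins a sphere in $B$ to a sphere in $P_j$ by a linear isometry. So $\overline\Sigma$ is the connected sum of $M$ with $K$ standard spheres, and is diffeomorphic to $M$.

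\emph{Nondegeneracy.} The operator $D\HH(u)\,G=1+DQ(u)\,G$ is invertible on $\YY$. Since $\HH(u)=0$, the operator $D\HH(u)$ is the Jacobi operator $L_\Sigma$, up to the projections between the two normal bundles. So for every smooth compactly supported normal field $f$ on $\Sigma$ there is a $v$ with $L_\Sigma v=f$ and $|v|_1=O(\rho^{2-n})$.

Let $v_0$ be a Jacobi field tending to zero. By (F1), $|v_0|_1=O(\rho^{-1/2})$. The boundary terms in Green's formula are then $O(\rho^{-1/2})$, and so $\int\langle f,v_0\rangle=0$ for every $f$. Hence $v_0=0$.

\emph{The two colorings.} With the greedy coloring, $N=2n+(n+1)k$ is bounded in terms of $n$. This proves the last statement of the theorem.

Now let all colors be different, and let $z_j$ be the last coordinate of $E_{a(j)}$. On $\Sigma_0$, $z_j$ vanishes away from the $j$-th neck. It is at least some $c(n)>0$ on the part of that neck which is not in the lower end. So any point of $\Sigma_0$ that is close in $\RR^N$ to this part lies on $\NN_j$ itself, and $\NN$ has an embedded tubular neighborhood of fixed width. The rest of $\Sigma_0$ is a graph over $B$ with bounded geometry. It follows that $\Sigma_0$ has an embedded tubular neighborhood whose width depends only on $n$. For small $\eta$, $\Sigma$ is therefore embedded.

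On $P_j$ we have $z_j=z_+$ and $z_i=0$ for $i\ne j$, so the planes are at positive distance from one another. Since $\sin\alpha\neq0$, the projection of $P_j$ to $E_1\oplus\cdots\oplus E_K$ is the whole hyperplane $\{z_j=z_+\}$ of $E_{a(j)}$. The affine hull of these projections has dimension $(n+1)K-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\nu$ be the normal velocity of $\widehat M_t$. We first estimate the error $H-\nu$.

Where $\Sigma$ has not been modified, $\widehat M_t$ is parametrized by $X=(x,h)$, with $x\in\Sigma$ and $h=\sqrt{R^2-|x|^2}$. Its metric is $\tilde g=g+dh\otimes dh$. Using the connection and the second fundamental form of $\Sigma$,
\[
\partial_th=-\frac nh,\qquad\nabla^2h=-\frac{\tilde g+\langle x,A\rangle}{h}.
\]
Therefore
\[
\tilde g^{ij}\nabla^2_{ij}X-\partial_tX=\Big(a,-\frac{\langle x,a\rangle}h\Big),\qquad a=\tilde g^{ij}A_{ij},
\]
and $H-\nu$ is the normal part of this vector. Since $\Sigma$ is minimal,
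\[
a=(\tilde g^{ij}-g^{ij})A_{ij}=O(R^{-2}\rho^{2-n}).
\]
In the region of the cutoff, $\widehat M_t$ is a graph of size $O(R^{2-n})$ over an exact solution, so the error is $O(R^{-n})$. Elsewhere the error is zero. The same bounds hold for $|\cdot|_0$. As $n\ge3$,
\[
\|H-\nu\|_{**}\le C\sup R^{-7/4}\rho^{5/4}\le CR(T)^{-1/2}.
\]

The graph of a small normal field $u$ moves by mean curvature, up to tangential motion, exactly when its velocity and its mean curvature have the same projection to the normal space of $\widehat M_t$, along the tangent space of the graph. This is the equation
\begin{equation} \label{par}
\PP u=H-\nu+\widetilde Q(u).
\end{equation}
Here $\widetilde Q$ is the sum of $Q$ and a term of size $|\nabla\nu||u||\nabla u|$, which comes from the tangential part of $\partial_tu$. Bounded geometry at scale $\rho$ gives
\[
|\widetilde Q(u)-\widetilde Q(u')|_0\le C\rho^{-3}\big(|u|_2+|u'|_2\big)|u-u'|_2 .
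\]
So $\widetilde Q$ has Lipschitz constant at most $CR(T)^{-1/4}$ on the unit ball of $\|\cdot\|_*$. By Lemma \ref{lemma7} and the contraction principle, \eqr{par} has a solution with $\|u\|_*\le1$ when $T$ is sufficiently negative. It is smooth by parabolic regularity. After a tangential reparametrization, the graphs $M_t$ solve \eqr{mcf}.

Since $|u|_2\le R^{-1/4}$, statement (1) follows from the construction of $\widehat M_t$. The part of $M_t$ where $\rho\le\delta R$ has area at most $C\delta^nR^n$, so statement (2) follows as well. By (2), for each fixed space-time center, Huisken's Gaussian integral tends to $K\lambda(S^n)$ as $t\to-\infty$. The monotonicity formula \cite{H} then gives $\sup_t\lambda(M_t)=K\lambda(S^n)$.

Finally, suppose that $\Sigma$ is embedded and that the $P_i$ are at positive distance from one another. Two points of $\widehat M_t$ that are close in $\RR^{N+1}$ have close projections to $\RR^N$. Hence either both lie in the region where $\widehat M_t-Re_0$ is close to a fixed compact part of $\Sigma$, or both lie in a small graph over the same sphere $S_{P_i}(t)$. So $\widehat M_t$ has an embedded tubular neighborhood of width independent of $t$. Since $|u|\le R^{-1/4}$, $M_t$ is embedded for all $t\le T$ when $T$ is sufficiently negative.
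\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $n=1$ take a shrinking circle. For $n=2$, $M$ has a minimal embedding $\Gamma$ in the unit sphere $S^3$ or $S^4$, by \cite{La} and \cite{KKMS}. Then $\sqrt{-4t}\,\Gamma$ is an embedded solution with constant, finite entropy. For $n\ge3$, apply Theorem \ref{thm3} to the submanifolds given by Theorem \ref{thm2}, and translate time so that $T=0$.

We also verify the statement about dimension made in the introduction. Suppose that an affine subspace contains the embedded flow. By (1) of Theorem \ref{thm3}, a translate of it contains $\Sigma$, and therefore contains the planes $P_j$. So its dimension is at least $(n+1)K-1$.
\end{proof}

\end{document}
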